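\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Killing Vector Fields of Constant Length on Riemannian Homogeneous Spaces}
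\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Wolf classified the Killing vector fields of constant length on normal
homogeneous spaces of compact simple Lie groups. We remove the hypotheses on the
group and on the metric. For compact groups we find, in closed form, all
invariant metrics for which a given Killing field has constant length. For
noncompact groups we do the same up to one condition on an abelian ideal. That
condition is automatic on naturally reductive spaces, where we obtain an explicit
list; this covers all Riemannian normal homogeneous spaces.
\end{abstract}

\section{Introduction}

A Killing vector field of constant length is called a \emph{Clifford--Killing}
(CK) vector field. On a homogeneous Riemannian manifold its flow consists, for
small time, of isometries of constant displacement \cite{BN}. A Killing field
is certainly CK if its centralizer in the isometry group is transitive. On
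simply connected symmetric spaces there are no other examples, by work of
J.~A.~Wolf \cite{W}.

M.~Xu and Wolf \cite{XW} considered normal metrics on $G/H$, where $G$ is compact
simple and $0<\dim H<\dim G$. They proved that a nonzero CK field in $\g$ exists
only if $G/H$ is covered by an odd dimensional round sphere or by
$SU(2n)/Sp(n)$, and they left open the cases where $G$ is not simple or not
compact. Wolf, F.~Podest\`a and Xu \cite{WPX} reproved the theorem with the
moment map, using \cite{GP}, and extended it to elliptic vectors in noncompact
simple groups. For semisimple $G$ they gave a centralizer criterion when $H$
projects to a proper nontrivial subgroup of each simple factor. They left open
the case where $H$ projects onto a factor.

For arbitrary invariant metrics the closest work is due to Yu.~G.~Nikonorov
\cite{N15}. He showed, for compact $G$, that the simple ideals in which a CK
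field has nonzero components are pointwise orthogonal. He also showed that each
such ideal either consists of CK fields or is classical, in which case the
centralizer of the component is a Hermitian symmetric subalgebra. His examples
of the second kind live on spheres and on $SU(2n)/Sp(n)$. Further examples, left
invariant metrics derived from those of \cite{XW}, were used by Xu and S.~Deng
\cite{XD} to disprove Wolf's Homogeneity Conjecture. These papers do not
determine which metrics occur, and that is our purpose here.

Throughout, $G$ is a connected Lie group acting transitively, isometrically and
almost effectively on $M=G/H$. For $Y,Y'\in\g$ let $Q(Y,Y')$ be the inner product
of the corresponding Killing fields at the base point $o$, and put $Q(Y)=Q(Y,Y)$.
The space is \emph{normal} if $\g$ has a nondegenerate invariant symmetric
bilinear form $b$, and a $b$--orthogonal direct decomposition $\g=\h+\m$, such
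that $b|_\m$ is the metric. As in the general definition of \cite{XW}, $b$ may be
indefinite. The space is \emph{naturally reductive} if $\h$ has an
$\Ad(H)$--invariant complement $\m$ with $Q([Y,Y'],Y')=0$ for $Y,Y'\in\m$. It is a
\emph{geodesic orbit space} if all geodesics are orbits of one parameter subgroups
of $G$. Each of these three properties implies the next.

Consider the following nonzero vectors $v$ in compact simple Lie algebras, and
the following polynomials $f(Y)$ on those algebras. Here $\bi=\sqrt{-1}$.
\begin{equation}\label{table}
\begin{array}{c|l|l|l}
\text{type}&\text{algebra}&v&f(Y)\\ \hline
\mathrm{I}&\su(n),\ n\geq4&\text{just two eigenvalues }\bi\lambda,\bi\mu,
 &\tr\big(S(Y-\bi\lambda)(Y-\bi\mu)\big)\\
 &&\quad\text{neither of them simple}&\\
\mathrm{II}&\su(n),\ n\geq3&\text{an eigenvalue }\bi\mu\text{ of}
 &\tr\big(S\,\Lambda^2(Y-\bi\mu)\big)\\
 &&\quad\text{multiplicity }n-1&\\
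\mathrm{III}&\fsp(n),\ n\geq2&v^2\text{ is scalar}&\re\tr(SY^2)\\
\mathrm{IV}&\so(2n),\ n\geq5&v^2\text{ is scalar}&\tr(SY^2)\\
\mathrm{V}&\so(n),\ n\geq7&v\text{ has rank }2&\langle\omega,Y\wedge Y\rangle
\end{array}
\end{equation}
In types I--IV, $S$ is any self--adjoint operator on $\C^n$, $\Lambda^2\C^n$,
$\mathbb{H}^n$, $\R^{2n}$ respectively, and $(\Lambda^2Y)(x\wedge y)=Yx\wedge Yy$.
In type V, $\omega\in\Lambda^4\R^n$ is arbitrary. We read the table up to
isomorphism, so that, for instance, complex structures in $\so(8)$ have type V.
For a nonzero vector $v$ in a compact simple Lie algebra, let $F(v)$ be the space
of polynomials
$$a+c|Y|^2+f(Y),\qquad a,c\in\R,$$
where $f$ is as in (\ref{table}) if $v$ appears there, and $f=0$ otherwise. Our
main result is

\begin{theorem}\label{main}
Let $M=G/H$ carry any invariant Riemannian metric. A vector $v\in\g$ defines a CK
vector field if and only if $v=v_0+v_1+\dots+v_r$ with $r\geq0$, where $v_0$
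generates an abelian ideal $\fa_0$, the vectors $v_1,\dots,v_r$ are nonzero
elements of distinct compact simple ideals $\g_1,\dots,\g_r$, and
\begin{description}
\item{\rm(1)} the subspaces $[\g,\fa_0],\g_1,\dots,\g_r$ are mutually
$Q$--orthogonal;
\item{\rm(2)} for $i\geq1$, the polynomial $Y\mapsto Q(v_0+Y)$ on $\g_i$ belongs to
$F(v_i)$;
\item{\rm(3)} $v_0$ defines a CK vector field.
\end{description}
Condition {\rm(3)} is automatic if $G$ is compact, or more generally reductive,
and also if $M$ is a geodesic orbit space. Every $f$ in {\rm(\ref{table})} occurs
in {\rm(2)} for some space.
\end{theorem}

On naturally reductive spaces we can say exactly which $f$ occur. Write $Y_\fl$
for the orthogonal projection of $Y$ to a subalgebra $\fl$, and $\tr_1,\tr_2$ for
the partial traces over the two factors of $\C^p\otimes\C^q$. Define quadratic
forms
\begin{equation}\label{blocks}
\begin{aligned}
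\Phi_{p,q}(Y)&=|\tr_2Y|^2-|\tr_1Y|^2&&\text{on }\fu(\C^p\otimes\C^q),\quad p\geq2,\ q\geq1,\\
\Psi_m(Y)&=2|Y_{\fsp(m)}|^2-|\tr Y|^2&&\text{on }\fu(\C^{2m}),\quad m\geq2.
\end{aligned}
\end{equation}

\begin{theorem}\label{natred}
Let $M=G/H$ be naturally reductive, for example normal, with $G$ arbitrary. Then
$v\in\g$ defines a CK vector field if and only if it decomposes as in Theorem
{\rm\ref{main}}, condition {\rm(1)} holds, and on each $\g_i$ we have
$Q(v_0+Y)=a+c|Y|^2+f(Y)$, where $f=0$ or one of the following holds.
\begin{description}
\item{\rm(a)} $v_i$ has type {\rm I}, {\rm III} or {\rm IV}, and $f$ is as in
{\rm(\ref{table})} for an operator $S$ with exactly two eigenvalues $\pm s$.
\item{\rm(b)} $v_i$ has type {\rm II}, and $f(Y)=\sum_j a_j\Phi_j((Y-\bi\mu)_{jj})$.
Here the subscripts $jj$ denote compression to mutually orthogonal subspaces
$V_j\subset\C^n$, the $a_j$ are nonzero reals, and each $\Phi_j$ is one of the
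forms {\rm(\ref{blocks})} on $\fu(V_j)$.
\item{\rm(c)} $v_i$ has type {\rm V}, and $f$ is a multiple of one of
$$\begin{array}{ll}
|Y_{\mathrm{Lie}(G_2)}|^2\quad(n=7),&
2|Y_{\su(k)}|^2-(k-2)|Y_{\fu(1)}|^2\quad(n=2k),\\[2pt]
|Y_{\spin(7)}|^2\quad(n=8),&
2|Y_{\fsp(k)}|^2-k|Y_{\fsp(1)}|^2\quad(n=4k).
\end{array}$$
\item{\rm(d)} $v_i$ has type {\rm V}, and $f(Y)=\langle\omega,Y\wedge Y\rangle$, where
$\omega$ is a linear combination of volume forms of mutually orthogonal
$4$--planes.
\end{description}
Each of these $f$ occurs on some naturally reductive space.
\end{theorem}

When $b$ is positive definite the list becomes much shorter. For a simple ideal
$\g_i$ put $\fk_i=\pr_{\g_i}(\h)$ and $\h_i=\pr_\h(\g_i)$, using orthogonal
projections.

\begin{theorem}\label{normal}
Let $M=G/H$ be normal with $b$ positive definite. Write $v=v_0+v_1+\dots+v_r$, with
$v_0$ central and $0\neq v_i\in\g_i$ for distinct simple ideals $\g_i$. Then $v$
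defines a CK vector field if and only if $\h_1,\dots,\h_r$ are mutually orthogonal
and, for each $i\geq1$, either $\fk_i=0$, or $\fk_i=\g_i$, or $(\g_i,\fk_i,v_i)$ is
isomorphic to one of
\begin{equation}\label{triples}
\begin{array}{l}
(\su(2n),\ \fsp(n),\ \text{a vector of type {\rm II}}),\quad n\geq2,\\
(\so(2n),\ \so(2n-1),\ \text{a vector with scalar square}),\quad n\geq4,\\
(\so(7),\ \mathrm{Lie}(G_2),\ \text{a vector of rank }2).
\end{array}
\end{equation}
If also $G$ is compact and $M$ is simply connected, then a Killing field on $M$,
whether or not it lies in $\g$, has constant length if and only if its centralizer
in the isometry group is transitive.
\end{theorem}

The theorem of \cite{XW} is the first assertion of Theorem \ref{normal} for simple
$\g$. The last assertion is an infinitesimal form of the Homogeneity Conjecture.
The conjecture itself fails for these spaces, as Z.~Yan and H.~Zhang recently
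showed \cite{YZ}. The infinitesimal form fails when $b$ is indefinite, already on
Stiefel manifolds; see Section \ref{sec-normal}.

For compact $G$, the orthogonality in Theorem \ref{main}, and the fact that only
the vectors in (\ref{table}) can behave exceptionally, are Nikonorov's results,
which we reprove. The determination of the metrics is the new part. We do not
make condition (3) more explicit for noncompact groups in general; the remark in
Section \ref{sec-ideals} explains why. We also do not treat isometries of constant
displacement far from the identity.

Section \ref{sec-not} fixes notation. Section \ref{sec-ideals} reduces Theorem
\ref{main} to finding the quadrics that contain an adjoint orbit. We find them
for the exceptional algebras in Section \ref{sec-exc} and for the classical ones
in Section \ref{sec-class}. Theorems \ref{natred} and \ref{normal} are proved in
Sections \ref{sec-nr} and \ref{sec-normal}.

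\section{Notations about homogeneous spaces and adjoint orbits}\label{sec-not}

The form $Q$ is positive semidefinite and $\Ad(H)$--invariant, with kernel $\h$.
The squared length of $v\in\g$ at $g^{-1}o$ is $Q(\Ad(g)v)$. Hence
\begin{equation}\label{criterion}
v\text{ defines a CK vector field}\iff Q\text{ is constant on }\Ad(G)v.
\end{equation}

A compact Lie algebra will carry an invariant inner product, which for matrices
is $\langle Y,Y'\rangle=-\re\tr(YY')$. We identify a quadratic form with its
symmetric operator, so that it has an image and eigenvalues. We identify $\so(n)$
with $\Lambda^2\R^n$.

For the rest of this section $G$ is compact simple, $0\ne v\in\g$, and
$\cO=\Ad(G)v$. Let $P(v)$ be the $G$--module of real polynomials of degree at most
$2$ that are constant on $\cO$. Then
$$P(v)=\R+\R|Y|^2+N(v),$$
where $N(v)$ is the sum of the nontrivial irreducible submodules of $P(v)$. The
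elements of $N(v)$ have mean value zero on $\cO$, so they vanish on $\cO$. Since
$\g$ is simple, the differences of points of $\cO$ span $\g$. So an affine function
that is constant on $\cO$ is constant, and we obtain

\begin{lemma}\label{linear}
A polynomial $p\in P(v)$ is determined by its quadratic part up to an additive
constant. Every element of $G$ that preserves the quadratic part preserves $p$.
\end{lemma}

Let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, let
$\varpi_j$ be the fundamental weights, and let $\theta$ be the highest root. The
complexified space of quadratic forms on $\g$ is $\C+V(2\theta)+E$, where $E$ is as
follows; see \cite[Table 5]{OV}.
\begin{equation}\label{sym2}
\begin{array}{ll}
\su(n),\ n\geq3:&E=\g_\C+V(\varpi_2+\varpi_{n-2}),\text{ omitting the last term if }n=3,\\
\fsp(n),\ n\geq2:&E=V(\varpi_2)+V(2\varpi_2),\\
\so(n),\ n\geq7:&E=S^2_0\C^n+\Lambda^4\C^n.
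\end{array}
\end{equation}
These summands are irreducible, except that $\Lambda^4\C^8$ splits into two. For
$\su(2)$ we have $E=0$. For the exceptional algebras $E$ is irreducible, of
dimension $27$, $324$, $650$, $1539$ or $3875$. In all cases the decomposition is
multiplicity free, and the adjoint representation occurs only for $\su(n)$,
$n\geq3$. For the other algebras $N(v)$ therefore consists of quadratic forms.

We complexify $N(v)$ when convenient. It never contains $V(2\theta)$, because that
module contains the square of a nonzero linear function and $\cO$ spans $\g$.

\section{CK vector fields and the ideals they generate}\label{sec-ideals}

We return to a general space $M=G/H$. The first lemma is a simple case of the
structure theory of bounded Killing fields \cite{XN}.

\begin{lemma}\label{bounded}
If $v$ defines a CK vector field, then $v=v_0+v_1+\dots+v_r$, where $v_0$ generates
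an abelian ideal and the other $v_i$ are nonzero elements of distinct compact
simple ideals.
\end{lemma}

\begin{proof}
The ideal $\fa$ generated by $v$ is the span of $\Ad(G)v$, so it consists of
Killing fields of bounded length. The supremum of the length is an
$\Ad(G)$--invariant norm on $\fa$. Thus $\Ad(G)|_\fa$ has compact closure and
preserves an inner product. So $\fa$ is the direct sum of its center and of compact
simple ideals. These are ideals of $\g$ because $G$ is connected. Decompose $v$
accordingly.
\end{proof}

For such a decomposition put $\cO_i=\Ad(G)v_i$. If $i\geq1$, the subgroup with Lie
algebra $\g_i$ is transitive on $\cO_i$ and fixes the other components. Hence
$\Ad(G)v=\cO_0+\cO_1+\dots+\cO_r$.

\begin{lemma}\label{separate}
Let $w\in D\subset\g$, and let $\mathfrak{d}$ be the span of the differences of points
of the set $D$. Then $Q$ is constant on $D+\cO_1+\dots+\cO_r$ if and only if
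$\mathfrak{d},\g_1,\dots,\g_r$ are mutually $Q$--orthogonal, each polynomial
$Y\mapsto Q(w+Y)$ on $\g_i$ lies in $P(v_i)$, and $Q$ is constant on $D$.
\end{lemma}

\begin{proof}
Let $Y_0$ range over $D$ and $Y_i$ over $\cO_i$. If $Q(\sum Y_i)$ is constant, its
second difference in two of the variables gives $Q(Y_i-Y_i',Y_j-Y_j')=0$ for
$i\neq j$. This is the stated orthogonality. Given that orthogonality,
$$Q(Y_0+\dots+Y_r)=Q(Y_0)+{\sum}_{i\geq1}\big(Q(Y_i)+2Q(w,Y_i)\big).$$
A sum of functions of separate variables is constant exactly when each is.
\end{proof}

If $\g$ is reductive, then $v_0$ is central and so defines a CK field. For geodesic
orbit spaces we use the following result of Nikonorov \cite{N13}. We include a
proof because $G$ need not be the full isometry group.

\begin{lemma}\label{abelian}
On a geodesic orbit space, every element of an abelian ideal $\fa_0$ defines a CK
vector field.
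\end{lemma}

\begin{proof}
Let $Y\in\fa_0$. The geodesic lemma \cite{KV} gives $U\in\h$ with $Q(Y,[Y+U,W])=0$
for all $W\in\g$. Since $Q$ is $\h$--invariant, this says $Q(Y,[Y,W])=Q([U,Y],W)$.
Taking $W=[U,Y]\in\fa_0$ gives $Q([U,Y])=0$, so $[U,Y]\in\h$. Therefore
$Q(Y,[Y,W])=0$ for all $W$, and $Q$ is constant on the $\Ad(G)$--orbits in $\fa_0$.
\end{proof}

The differences of points of $\cO_0$ span $[\g,\fa_0]$. Applying Lemma
\ref{separate} with $D=\cO_0$ and $w=v_0$, we have proved

\begin{proposition}\label{reduction}
The criterion of Theorem {\rm\ref{main}}, and the assertion there about condition
{\rm(3)}, hold with $P(v_i)$ in place of $F(v_i)$.
\end{proposition}

\noindent\emph{Remark.} Let a compact connected group $K$ act orthogonally on $V$,
and give $K\ltimes V$ a left invariant metric. Then $Q|_V$ is an arbitrary inner
product, and $v_0\in V$ is CK exactly when $Q$ is constant on $Kv_0$. So condition
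(3), in full generality, contains the problem of finding the centered quadrics
through every orbit of every orthogonal representation.

\section{Proof of Theorem \ref{main} for $\g$ exceptional}\label{sec-exc}

It remains to show that $P(v)=F(v)$ for $0\neq v\in\g$ with $\g$ compact simple. In
this section $\g$ is exceptional or $\su(2)$.

These algebras have no basic invariant of degree $4$, so every invariant quartic
is a multiple of $|Y|^4$. By Section \ref{sec-not} we may regard $N(v)$ as a
subspace of $S^2\g$, the value of $f$ at $Y$ being $\langle f,Y\otimes Y\rangle$. Let
$\pi$ be the orthogonal projection onto $N(v)$. Then $|\pi(Y\otimes Y)|^2$ is an
invariant quartic that vanishes at $v$, so it vanishes identically. As the tensors
$Y\otimes Y$ span $S^2\g$, we get $\pi=0$. Thus we have

\begin{proposition}\label{exceptional}
If $\g$ is exceptional or $\su(2)$, then $P(v)=\R+\R|Y|^2=F(v)$ for every $v\neq0$.
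\end{proposition}

\section{Proof of Theorem \ref{main} for $\g$ classical}\label{sec-class}

\subsection{The case $\g=\su(n)$, $n\geq3$}\label{sub-su}

Let $V$ be a Hermitian vector space. We call a quadratic form $\Phi$ on $\fu(V)$
\emph{null} if $\Phi(\bi xx^*)=0$ for all $x\in V$. Any quadratic form can be written
\begin{equation}\label{omega}
\Phi(Y)={\sum}_\alpha\epsilon_\alpha\tr(B_\alpha Y)^2=\tr\big(\Omega\,(Y\otimes Y)\big),
\qquad\Omega={\sum}_\alpha\epsilon_\alpha B_\alpha\otimes B_\alpha,
\end{equation}
where $\epsilon_\alpha=\pm1$ and the $B_\alpha$ form a basis of its image. This
identifies quadratic forms with the Hermitian operators on $V\otimes V$ that commute
with the flip. We have $\Phi(\bi xx^*)=-(\Omega(x\otimes x),x\otimes x)$. Polarizing in
$x$ and $\bar x$ shows that $\Phi$ is null if and only if $\Omega$ vanishes on $S^2V$.
So the null forms are exactly the forms $\tr(S\,\Lambda^2Y)$ with $S$ Hermitian.

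Suppose first that $v$ has type II. Then $\mu\neq0$, and $\cO-\bi\mu$ consists of a
fixed nonzero multiple of the matrices $\bi xx^*$ with $|x|=1$. The affine
hyperplane $\su(n)-\bi\mu$ of $\fu(n)$ misses the origin. So each polynomial of
degree at most $2$ on $\su(n)$ is $\Phi(Y-\bi\mu)$ for a unique quadratic form $\Phi$
on $\fu(n)$. It vanishes on $\cO$ exactly when $\Phi$ is null. Hence $P(v)=F(v)$.

Now suppose that $v$ does not have type II. Order its eigenvalues $\bi z_j$ so that
$z_1\leq\dots\leq z_n$. If $n\geq4$, then $z_1\neq z_{n-1}$ and $z_2\neq z_n$. The minor
$Y_{1,n-1}Y_{2,n}-Y_{1,n}Y_{2,n-1}$ is an extreme weight vector of
$V(\varpi_2+\varpi_{n-2})$. Conjugate the diagonal matrix $v$ by rotations through
$\pi/4$ in the coordinate planes $(1,n-1)$ and $(2,n)$. There the minor takes the
value $\pm(z_1-z_{n-1})(z_2-z_n)/4\neq0$. So this summand does not lie in $N(v)$.

For every $n\geq3$ it follows that $N(v)$ consists of polynomials
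$\tr(SY^2)+\tr(T\,\bi Y)$ with $S,T$ traceless Hermitian. On $\cO$ this is a sum of
two matrix coefficients of the adjoint representation. It vanishes there if and
only if
$$S\otimes(v^2)_0+T\otimes\bi v=0,$$
where $(v^2)_0$ is the traceless part of $v^2$. A nonzero solution exists exactly
when $(v^2)_0$ is a multiple of $\bi v$, that is, when $v$ has just two eigenvalues
$\bi\lambda,\bi\mu$. Then $v$ has type I, and the solutions are $T=-(\lambda+\mu)S$.
These give the polynomials in (\ref{table}), so again $P(v)=F(v)$.

\subsection{The case $\g=\fsp(n)$, $n\geq2$}

Let $\sigma$ be the symplectic form of $\C^{2n}$. Choose a basis $e_j,e'_j$ with
$\sigma(e_j,e'_j)=1$, the other pairs being $\sigma$--orthogonal, such that
$ve_j=\bi z_je_j$ and $ve'_j=-\bi z_je'_j$, where $z_1>0$ and $z_2\geq0$. The vectors
$x=e_1+e'_2$ and $y=e'_1+e_2$ span an isotropic plane. The quadratic form
$$\sigma(Yx,x)\,\sigma(Yy,y)-\sigma(Yx,y)^2$$
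is an eigenvector for the parabolic subgroup stabilizing that plane, and it
generates $V(2\varpi_2)$. Its value at $v$ is $(z_1+z_2)^2\neq0$, so $V(2\varpi_2)$
does not lie in $N(v)$.

The summand $V(\varpi_2)$ is spanned by the forms $\re\tr(SY^2)$ with $S$ traceless
and quaternion Hermitian. They all vanish on $\cO$ if and only if $v^2$ is scalar.
Hence $P(v)=F(v)$.

\subsection{The case $\g=\so(n)$, $n\geq7$}

The summand $S^2_0$ consists of the forms $\tr(SY^2)$ with $S$ traceless symmetric.
It lies in $N(v)$ if and only if $v^2$ is scalar. The summand $\Lambda^4$ consists of
the forms $\langle\omega,Y\wedge Y\rangle$, familiar from \cite{T}. It lies in $N(v)$
if and only if $v\wedge v=0$, that is, $v$ has rank $2$. The two conditions exclude
each other, which settles the case $n\neq8$.

For $n=8$, triality permutes $S^2_0$ and the two halves of $\Lambda^4$ transitively.
If $N(v)\neq0$, then after an automorphism $v^2$ is scalar, and after a further one
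$v$ has rank $2$. Then $N(v)=\Lambda^4$. In summary:

\begin{proposition}\label{classical}
If $\g$ is classical, then $P(v)=F(v)$ for every $v\neq0$.
\end{proposition}

Finally let $f$ be a polynomial in (\ref{table}), for a vector $v_1\in\g_1$. For large
$a$ and $c$, the polynomial $a+c|Y|^2+f(Y)$ equals $Q(v_0+Y)$ for an inner product
$Q$ on $\R v_0\oplus\g_1$. So $f$ occurs for a left invariant metric on
$S^1\times G_1$. Together with Propositions \ref{reduction}, \ref{exceptional} and
\ref{classical}, this proves Theorem \ref{main}.

\medskip
\noindent\emph{Remark.} Let $G$ be compact simple and let $v\neq0$ be CK. If $v$ is not
in (\ref{table}), then $Q$ is bi--invariant and $H$ is finite. In types I, III and
IV we have $Q(Y)=\re\tr(Y^*SY)$ for a self--adjoint $S$ that commutes with $\h$. If
$S\geq0$, then $\h$ is the standard $\su(k)$, $\fsp(k)$ or $\so(k)$ acting on $\ker S$,
and $M$ is locally a Stiefel manifold. Otherwise $S$ has an eigenvalue $s_1<0$. Since
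$Q\geq0$ on the off--diagonal entries, the other eigenvalues are at least $-s_1$, and
$S$ is invertible. For $Y\in\h$ the matrix $SY+YS=2SY$ is orthogonal to $\g$. So
$\h=0$, or $\g=\su(n)$ and $\h=\R\,\bi S^{-1}$.

\medskip
\noindent\emph{Remark.} In type V the possible isotropy groups are far more varied,
which is why Theorem \ref{main} is phrased in terms of metrics. Let $G=SO(2m)$ with
$m\geq4$, and let $H$ be a subtorus of the maximal torus $T$, whose Lie algebra $\ft$
has the orthonormal basis $E_j=e_{2j-1}\wedge e_{2j}$ after rescaling. If $E_1$ is CK
for some invariant metric, then averaging over $T$ and rescaling gives
$Q(Y)=|Y|^2+\langle\omega,Y\wedge Y\rangle$ with $\omega$ a combination of the
$E_j\wedge E_k$. Here $Q(E_j)=1$, the numbers $c_{jk}=Q(E_j,E_k)$ are free parameters,
and the eigenvalues of $Q$ on the root planes are $1\pm c_{jk}$. So such a metric
exists if and only if the images of the $E_j$ in $\ft/\h$ are pairwise linearly
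independent and lie on a centered ellipsoid. Every rational spanning configuration
arises in this way. A list of the groups $H$ would thus have to solve the ellipsoid
fitting problem of \cite{SCPW}.

\section{Proof of Theorem \ref{natred}}\label{sec-nr}

Call a quadratic form $A$ on a compact Lie algebra \emph{self--invariant} if it is
invariant under $\mathrm{ad}(\fl)$, where $\fl$ is the image of $A$. Then $\fl$ is a
subalgebra, and $A$ is a nondegenerate invariant form on it.

\begin{lemma}\label{kostant}
Let $G/H$ be naturally reductive and let $\g_i$ be a compact simple ideal. Then
$Q(Y)=\beta|Y|^2+A(Y)$ on $\g_i$, with $\beta\in\R$ and $A$ self--invariant.
\end{lemma}

\begin{proof}
We use Kostant's theorem (\cite{K}; see also \cite{DZ}). It says that
$\bar\g=\m+[\m,\m]$ is an ideal, and that it has a nondegenerate invariant symmetric
bilinear form $b$ which restricts to the metric on $\m$ and makes $\m$ orthogonal to
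$\bar\h=\bar\g\cap\h$.

If $\g_i\cap\bar\g=0$, then $\g_i$ commutes with the transitive algebra $\bar\g$. All
its elements are then CK, so $Q$ is invariant on $\g_i$ and we take $A=0$.

Otherwise $\g_i\subset\bar\g$. Then $b=\beta\langle\cdot,\cdot\rangle$ on $\g_i$, and
$\g_i$ is $b$--orthogonal to its centralizer, which is a complementary ideal. Put
$A=(Q-b)|_{\g_i}$, and let $\fk$ be the projection of $\bar\h$ to $\g_i$. The form $A$
is $\fk$--invariant because $Q$ is $\h$--invariant. If $Y\in\g_i$ is orthogonal to $\fk$,
then $b(Y,\bar\h)=0$, so $Y\in\m$ and $A(Y,\cdot)=0$. Thus the image of $A$ lies in $\fk$.
\end{proof}

Now let $\g$ be compact simple and $0\neq v\in\g$. We determine the polynomials
$p\in P(v)$ whose quadratic part $A$ is self--invariant. We write $\fl$ for the image
of $A$ and ignore additive constants. If $v$ is not in (\ref{table}), then $p$ is a
multiple of $|Y|^2$.

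We will use the Montgomery--Samelson--Borel classification \cite[7.13]{B}. The
compact connected linear groups transitive on spheres are $SO(n)$, $U(k)$, $SU(k)$,
$Sp(k)$, $Sp(k)U(1)$ and $Sp(k)Sp(1)$ in their standard representations, $G_2$ on
$\R^7$, $Spin(7)$ on $\R^8$, and $Spin(9)$ on $\R^{16}$.

\subsection{Types I, III and IV}

Absorbing $c|Y|^2$ into $S$, we may assume that $p$ is the polynomial $f$ of
(\ref{table}). Then $A(Y)=\re\tr(SY^2)$. The map $S\mapsto A$ is injective and
equivariant, so $\fl$ commutes with $S$.

Diagonalize $S$, and suppose $s_j\neq s_k$ are two of its eigenvalues. A nonzero
$Y\in\g$ supported in positions $(j,k)$ and $(k,j)$ is an eigenvector of $A$ with
eigenvalue $-(s_j+s_k)/2$. It does not commute with $S$, so it is not in $\fl$.
Therefore $s_j+s_k=0$. Hence $S$ is scalar or has exactly two eigenvalues $\pm s$. In
the second case, in block form,
\begin{equation}\label{twoblocks}
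A(Y)=s\big(|Y_{22}|^2-|Y_{11}|^2\big).
\end{equation}
This form is indeed self--invariant, and we have case (a).

\subsection{Type II}

The next lemma is, in different language, the classification of the three--algebras
of $\mathcal{N}=6$ Chern--Simons theory \cite{ST}. We give a direct proof.

\begin{lemma}\label{null}
The self--invariant null forms on $\fu(V)$ are exactly the sums
$\sum_ja_j\Phi_j(Y_{jj})$, where the $V_j\subset V$ are mutually orthogonal, $a_j\neq0$,
and each $\Phi_j$ is one of the forms {\rm(\ref{blocks})} on $\fu(V_j)$.
\end{lemma}

\begin{proof}
The two partial traces of $\bi xx^*$ have the same norm, and the projection of
$\bi xx^*$ to $\fsp(m)$ has squared norm $|x|^4/2$. So the forms (\ref{blocks}) are
null. The image of $\Phi_{p,q}$ is $\su(p)\oplus\su(q)$, together with the scalars
$\R\bi$ when $p\neq q$. The image of $\Psi_m$ is $\fsp(m)\oplus\R\bi$. So these forms are
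self--invariant, and so are the stated sums.

Conversely let $\Phi$ be null and self--invariant, with image $\fl$, and define $\Omega$
by (\ref{omega}). Decompose $V$ orthogonally into irreducible $\fl$--modules $V_j$.
Then $\Omega$ preserves each $V_j\otimes V_k$. It also kills $x\otimes y+y\otimes x$, so
it vanishes on $V_j\otimes V_k$ for $j\neq k$. Thus $\Phi$ is a sum of null forms on the
$\fu(V_j)$, and $\fl$ is the direct sum of their images. We may therefore assume that
$V$ is irreducible and $\Phi\neq0$. Then $\dim V\geq2$, the center of $\fl$ acts by
scalars, and $\fl$ has at least one simple ideal. By invariance, distinct simple
ideals and the center are $\Phi$--orthogonal.

Suppose $\fl$ has at least two simple ideals. Write $V=W\otimes W'$, where one simple
ideal acts on $W$ and the rest of $\fl$ acts on $W'$. Then
$\Omega=\Omega'\otimes1+1\otimes\Omega''$ on $(W\otimes W)\otimes(W'\otimes W')$, where
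$\Omega'$ and $\Omega''$ commute with the respective flips $\tau$ and $\tau'$. Now
$$S^2V=(S^2W\otimes S^2W')\oplus(\Lambda^2W\otimes\Lambda^2W'),$$
and all four factors are nonzero. Since $\Omega$ vanishes here, $\Omega'$ and $\Omega''$
are opposite scalars on the symmetric squares, and also on the exterior squares. So
$\Omega$ is a multiple of $\tau\otimes1-1\otimes\tau'$. By (\ref{omega}), $\Phi$ is a
multiple of $\Phi_{p,q}$.

Suppose $\fl$ has only one simple ideal $\fl_1$, with orthonormal basis $C_\alpha$. Then
$\Omega$ is a scalar plus a nonzero multiple of
$\Omega_0=-\sum C_\alpha\otimes C_\alpha$. So $\Omega_0$ is scalar on $S^2V$. Let $x$ be a
unit highest weight vector, of weight $\lambda$. Evaluation on $x\otimes x$ shows that
the scalar is $|\lambda|^2$.

The subspace $\C x+\fl_1x$ is complex and is stable under the maximal torus, because a
Borel subalgebra preserves $\C x$. If it were proper, there would be a unit weight
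vector $y$ orthogonal to it, of some weight $\nu\neq\lambda$. Then
$$|\lambda|^2=\big(\Omega_0(x\otimes y+y\otimes x),\,x\otimes y\big)=\langle\lambda,\nu\rangle,$$
which is impossible since $|\nu|\leq|\lambda|$. So $\C x+\fl_1x=V$, and the compact group
with Lie algebra $\fl_1\oplus\R\bi$ is transitive on the unit sphere. By the
classification, $\fl_1$ is $\su(V)$ or $\fsp(m)$. The vanishing of $\Omega$ on $S^2V$
determines $\Omega$ up to a factor, so $\Phi$ is a multiple of $\Phi_{p,1}$ or $\Psi_m$.
\end{proof}

By Section \ref{sub-su} we may write $p(Y)=\Phi(Y-\bi\mu)$ with $\Phi$ null and
$A=\Phi|_{\su(n)}$. Lemma \ref{linear} shows that an element of $\su(n)$ preserving $A$
also preserves $\Phi$. Let $w$ be the $\su(n)$--component of the vector obtained by
applying the operator $\Phi$ to $\bi\cdot1$.

If $A$ is self--invariant, then $\fl$ preserves $\Phi$, so $[\fl,w]=0$. Hence $w$
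preserves $A$, and so it preserves $\Phi$. The image of $\Phi$ lies in $\fl+\R w+\R\bi$,
so $\Phi$ is self--invariant. Conversely, if $\Phi$ is self--invariant then so is $A$,
since $\fl$ lies in the image of $\Phi$ plus the scalars. Lemma \ref{null} now gives
case (b).

\subsection{Type V}

Here $p=A$ takes a constant value $\kappa$ on the elements $x\wedge y$ with $x,y$
orthonormal. We rescale the inner product so that these have norm $1$.

\smallskip
\textbf{The case $\kappa\neq0$.} If $y$ is orthogonal to $x$ and to $\fl x$, then
$x\wedge y\perp\fl$ and $A(x\wedge y)=0$. So $\fl x=x^\perp$ for every unit vector $x$.
Thus $\fl$ is irreducible and is the Lie algebra of a compact group transitive on the
sphere. We go through the list.

The groups $SO(n)$, $G_2$ and $Spin(7)$ are simple and are transitive on oriented
$2$--planes. For them $A$ is an arbitrary multiple of $|Y_\fl|^2$.

Let $\fl$ be $\su(k)$ or $\fu(k)$, with complex structure $J$, and put $t=(Jx,y)^2$. The
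projection of $x\wedge y$ to $\fu(k)$ is $\frac12(x\wedge y+Jx\wedge Jy)$. So the
projections to $\su(k)$ and $\fu(1)$ have squared norms
$\frac12+\frac{k-2}{2k}t$ and $\frac tk$. A combination of these is constant exactly
when it is a multiple of the one in (c).

Let $\fl$ be $\fsp(k)$, $\fsp(k)\oplus\fu(1)$ or $\fsp(k)\oplus\fsp(1)$, where $k\geq2$.
Let $J_1,J_2,J_3$ be the standard basis of $\fsp(1)$ and put $t_j=(J_jx,y)^2$. The
projections of $x\wedge y$ to $\fsp(k)$ and $\R J_j$ have squared norms
$\frac14(1+t_1+t_2+t_3)$ and $\frac{t_j}{2k}$. The $t_j$ vary independently, so again
only the combination in (c) is constant.

Finally, $\spin(9)$ has an orthogonal basis $\Gamma_a\Gamma_b$, $a<b$, of elements of
equal norm, where $\Gamma_1,\dots,\Gamma_9$ are anticommuting symmetric involutions of
$\R^{16}$. Choose $x$ with $\Gamma_9x=x$, and consider
$\sum_{a<b}(\Gamma_a\Gamma_bx,y)^2$. It equals $1$ when $\Gamma_9y=-y$. Its average over
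the unit vectors $y\perp x$ with $\Gamma_9y=y$ is $28/7=4$. So $\spin(9)$ does not occur.

\smallskip
\textbf{The case $\kappa=0$.} Now $A$ is a $4$--form invariant under its own image. Such
forms were classified by P.-A.~Nagy \cite{Na}, and his result also follows from Lemma
\ref{null}. The real part of $\bi zz^*$ has rank at most $2$, so
$\Phi(Y)=A(\re Y)$ is a self--invariant null form on $\fu(n)$ with image $\fl$.

The image $\fl_j$ of each summand $\Phi_j$ consists of real matrices. So
$V_j=\fl_j\C^n$ is the complexification of a subspace $W_j\subset\R^n$, and $\fl_j$
contains no nonzero scalar operator of $V_j$. This leaves only $\Phi_{p,p}$. The
representation of $\su(p)\oplus\su(p)$ on $\C^p\otimes\C^p$ is self--dual only for $p=2$.
Hence $\dim W_j=4$ and $\fl_j=\so(W_j)$, and the corresponding summand of $A$ is a
multiple of the volume form of $W_j$. This is case (d). The forms in (c) and (d) are
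clearly self--invariant.

We have proved

\begin{proposition}\label{list}
A polynomial in $P(v)$ has self--invariant quadratic part if and only if, up to an
additive constant, it is a multiple of $|Y|^2$ or one of the polynomials
{\rm(a)--(d)} of Theorem {\rm\ref{natred}}.
\end{proposition}

\subsection{Existence}\label{sub-exist}

Let $f(Y)=A(Y)+2\langle w,Y\rangle+\mathrm{const}$ be one of (a)--(d), on $\g_1$. We use
the construction of D'Atri and Ziller \cite{DZ}. Choose $\beta>0$ so that $Q=\beta+A$
is positive definite, and give $G_1$ the corresponding left invariant metric. Let $L$
be the simply connected group with Lie algebra $\fl$. Then $G=G_1\times L$ acts on $G_1$
by left and right translations, and $\h$ is the diagonal copy of $\fl$.

The eigenspaces $\fl_\alpha$ of $A$ with $\alpha\neq0$ are ideals of $\fl$. On
$\g_1\oplus\fl$ define
$$b=\beta\langle\cdot,\cdot\rangle|_{\g_1}\ \oplus\
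{\bigoplus}_\alpha\Big(-\tfrac{\beta(\beta+\alpha)}{\alpha}\Big)\langle\cdot,\cdot\rangle|_{\fl_\alpha}.$$
For $Y\in\fl_\alpha$, the element $(Y,Y)\in\h$ has $b$--square $-\beta^2|Y|^2/\alpha$. So
$b$ is nondegenerate on $\h$, and the component of $(Y,0)$ in $\m=\h^\perp$ has
$b$--square $(\beta+\alpha)|Y|^2$. If $Y\perp\fl$, then $(Y,0)\in\m$. Hence our metric is
the normal metric defined by $b$.

If $w=0$, take $v_0=0$. Otherwise $w$ commutes with $\fl$ by Lemma \ref{linear}, and so
does $w'=Q^{-1}w$. Conjugation by $\exp(tw')$ then preserves $A$, $b$, $\h$ and $\m$. So
the right translations by $\exp(tw')$ are isometries commuting with $G$. If they are not
already present we adjoin them to $G$, and the space stays naturally reductive with the
same $\m$. Their generator $v_0$ is central and satisfies $Q(v_0,Y)=\langle w,Y\rangle$.
Thus $f$ occurs.

Theorem \ref{natred} now follows from Theorem \ref{main} by applying Lemma
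\ref{kostant} and Proposition \ref{list} to the polynomials $Q(v_0+Y)-\beta|Y|^2$.

\section{Proof of Theorem \ref{normal}}\label{sec-normal}

\begin{lemma}\label{semidef}
Suppose that the form $A$ in Proposition {\rm\ref{list}} is semidefinite, with image
$\fl\neq0,\g$. Then $(\g,\fl,v)$ is isomorphic to one of the triples
{\rm(\ref{triples})}.
\end{lemma}

\begin{proof}
In case (a), the form (\ref{twoblocks}) is indefinite if both blocks have size at least
$2$, and always for $\fsp(n)$. For $\su(n)$ with blocks of sizes $n-1$ and $1$, it has
opposite signs on $\su(n-1)$ and on $\bi\,\mathrm{diag}(1,\dots,1,1-n)$. Only
$\so(2n-1)\subset\so(2n)$ remains.

In case (b), a summand $\Phi_{p,q}$ with $q\geq2$ has opposite signs on $\su(p)$ and
$\su(q)$, so it cannot occur. The forms $\Phi_{p,1}$ and $\Psi_m$ are positive on $\su(p)$
and $\fsp(m)$ respectively, and negative on the scalars. So all the $a_j$ have the same
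sign, say positive. If $V_1\neq\C^n$, take a traceless element that is a nonzero scalar on
$V_1$ and a scalar on $V_1^\perp$. Then $A$ is negative on it, a contradiction. So
$V_1=\C^n$, and $\fl$ is $\su(n)$ or $\fsp(n/2)$.

In cases (c) and (d), only the forms attached to $G_2$ and $Spin(7)$ are semidefinite.
Triality carries $\spin(7)\subset\so(8)$ to the standard $\so(7)$, and it carries a
vector of rank $2$ to one with scalar square.
\end{proof}

From now on $b=\langle\cdot,\cdot\rangle$ is positive definite, so that
$$Q(Y,Y')=\langle Y,Y'\rangle-\langle\pr_\h Y,\pr_\h Y'\rangle.$$

\begin{proposition}\label{positive}
If $Q(w+\Ad(g)v)$ is independent of $g\in G$ for some $w\in\g$, then $v$ satisfies the
conditions of Theorem {\rm\ref{normal}}. Conversely, those conditions imply that $v$ is
CK. If moreover all $\fk_i\neq0$, they imply that the centralizer of $v$ in $G$ is
transitive on $M$.
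\end{proposition}

\begin{proof}
Apply Lemma \ref{separate} with $D=\{w+v_0\}$. For $i\neq j$, the equation
$Q(\g_i,\g_j)=0$ says that $\h_i\perp\h_j$. The polynomial $Q(w+v_0+Y)-|Y|^2$ lies in
$P(v_i)$ and has quadratic part $-|\pr_\h Y|^2$. That form is semidefinite and
$\fk_i$--invariant, and its image is $\fk_i$. Lemma \ref{semidef} gives the first
assertion.

Conversely assume the conditions. If $\fk_i=0$, then $\g_i\subset\m$, and $v_i$ only adds
the constant $|v_i|^2$ to the squared length. So we may assume that all $\fk_i\neq0$. The
ideal $\h_i$ of $\h$ is the orthogonal complement of $\h\cap\g_i^\perp$. It projects onto
$\fk_i$, and it acts trivially on $\g_j$ for $j\neq i$ because $\h_i\perp\h_j$.

The group with Lie algebra $\fk_i$ is transitive on $\cO_i$. This is clear if
$\fk_i=\g_i$. In the cases (\ref{triples}) it is the transitivity of $Sp(n)$ on
$\C P^{2n-1}$, of $SO(2n-1)$ on $SO(2n)/U(n)$, and of $G_2$ on the oriented $2$--planes of
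$\R^7$. Hence $\Ad(H)v=\Ad(G)v$. This means that the centralizer of $v$ is transitive on
$G/H$, and so $v$ is CK.
\end{proof}

\begin{proposition}\label{centralizer}
If $G$ is compact and $M$ is simply connected, then every CK vector field on $M$ has a
transitive centralizer in the isometry group.
\end{proposition}

\begin{proof}
The group $G$ acts on each de Rham factor $M_j$, and $G\to M\to M_j$ is a Riemannian
submersion. So each $M_j$ is normal for a positive definite form. A Killing field on $M$
is a sum of Killing fields on the factors, and it is CK exactly when they all are. We
may therefore assume that $M$ is irreducible.

If $M$ is symmetric, replace $G$ by the identity component of the isometry group. Then
$M$ is still normal for a positive definite form, and every simple ideal has
$\fk_i\neq0$. So Proposition \ref{positive} applies.

If $M$ is not symmetric, then again every $\fk_i\neq0$. For otherwise a simple group with
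bi--invariant metric would split off from $M$. We now use Reggiani's theorem
\cite[Corollary 1.3]{R}: on a locally irreducible compact normal homogeneous space other
than a sphere or a real projective space, every Killing field is a sum $v+W$, where
$v\in\g$ and $W$ is $G$--invariant. Choose $w\in\g$ with the same value as $W$ at $o$. The
squared length of $v+W$ at $g^{-1}o$ is $Q(w+\Ad(g)v)$. If this is constant, then by
Proposition \ref{positive} the centralizer of $v$ in $G$ is transitive. That group also
preserves $W$.
\end{proof}

A Killing field with transitive centralizer has constant length, so Propositions
\ref{positive} and \ref{centralizer} prove Theorem \ref{normal}.

\medskip
\noindent\emph{Remark.} Definiteness of $b$ is needed in Proposition \ref{centralizer}.
The first CK fields known to us with intransitive centralizer are those of \cite{XD} on
$Sp(2)$, which have type III. Here is a family with nontrivial isotropy. For $n\geq3$ and
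$2\leq k\leq n$, let $M\subset\R^{2n\times k}$ be the Stiefel manifold of orthonormal
$k$--frames $X$, with the induced metric. On $\so(2n)$ we have
$$Q(Y)=\tfrac12|Y|^2+\tfrac12\big(|Y_{11}|^2-|Y_{22}|^2\big).$$
The calculation of Section \ref{sub-exist} shows that $M$ is normal for
$SO(2n)\times SO(k)$, with $b$ given by $\frac12|Y|^2-|Y'|^2$. An orthogonal complex
structure $J$ defines the Killing field $X\mapsto JX$, of length $\sqrt k$.

Let $\xi$ be the dual $1$--form. Then $d\xi$ is twice the restriction of
$\langle J\cdot,\cdot\rangle$ to $M$. Write $P_T$ and $P_N$ for the projections to the
tangent and normal spaces. Since $J$ is orthogonal and skew,
$$\|P_TJP_T\|^2=\dim T-\dim N+\|P_NJP_N\|^2.$$
The normal space at $X$ is $\{XS\mid S=S^t\}$, so $P_NJP_N=0$ exactly when $X^tJX=0$. This
holds at totally real frames, and fails at frames containing a pair $x,Jx$. Therefore
$|d\xi|$ is not constant, and no transitive group of isometries preserves this CK vector
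field.

\begin{thebibliography}{99}

\bibitem{BN} V. N. Berestovskii and Yu. G. Nikonorov, Clifford--Wolf homogeneous
Riemannian manifolds, J. Differential Geom. 82 (2009), 467--500.

\bibitem{B} A. L. Besse, Einstein Manifolds, Springer, 1987.

\bibitem{DZ} J. E. D'Atri and W. Ziller, Naturally reductive metrics and Einstein metrics
on compact Lie groups, Mem. Amer. Math. Soc. 18 (1979), no. 215.

\bibitem{GP} A. Gori and F. Podest\`a, A note on the moment map on compact K\"ahler
manifolds, Ann. Global Anal. Geom. 26 (2004), 315--318.

\bibitem{K} B. Kostant, On differential geometry and homogeneous spaces II, Proc. Nat.
Acad. Sci. USA 42 (1956), 354--357.

\bibitem{KV} O. Kowalski and L. Vanhecke, Riemannian manifolds with homogeneous geodesics,
Boll. Un. Mat. Ital. B (7) 5 (1991), 189--246.

\bibitem{Na} P.-A. Nagy, Prolongations of Lie algebras and applications, J. Lie Theory 23
(2013), 1--33.

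\bibitem{N13} Yu. G. Nikonorov, Geodesic orbit manifolds and Killing fields of constant
length, Hiroshima Math. J. 43 (2013), 129--137.

\bibitem{N15} Yu. G. Nikonorov, Killing vector fields of constant length on compact
homogeneous Riemannian manifolds, Ann. Global Anal. Geom. 48 (2015), 305--330.

\bibitem{OV} A. L. Onishchik and E. B. Vinberg, Lie Groups and Algebraic Groups, Springer,
1990.

\bibitem{R} S. Reggiani, On the affine group of a normal homogeneous manifold, Ann. Global
Anal. Geom. 37 (2010), 351--359.

\bibitem{SCPW} J. Saunderson, V. Chandrasekaran, P. A. Parrilo and A. S. Willsky, Diagonal
and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting, SIAM J.
Matrix Anal. Appl. 33 (2012), 1395--1416.

\bibitem{ST} M. Schnabl and Y. Tachikawa, Classification of $\mathcal{N}=6$ superconformal
theories of ABJM type, J. High Energy Phys. 2010, no. 9, 103.

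\bibitem{T} J. A. Thorpe, The zeros of nonnegative curvature operators, J. Differential
Geom. 5 (1971), 113--125.

\bibitem{W} J. A. Wolf, Locally symmetric homogeneous spaces, Comment. Math. Helv. 37
(1962), 65--101.

\bibitem{WPX} J. A. Wolf, F. Podest\`a and M. Xu, Toward a classification of Killing vector
fields of constant length on pseudo-Riemannian normal homogeneous spaces, J. Differential
Geom. 105 (2017), 519--532.

\bibitem{XD} M. Xu and S. Deng, A counter example for the Homogeneity Conjecture,
arXiv:2506.09471.

\bibitem{XN} M. Xu and Yu. G. Nikonorov, Algebraic properties of bounded Killing vector
fields, Asian J. Math. 25 (2021), 229--242.

\bibitem{XW} M. Xu and J. A. Wolf, Killing vector fields of constant length on Riemannian
normal homogeneous spaces, Transform. Groups 21 (2016), 871--902.

\bibitem{YZ} Z. Yan and H. Zhang, Normal homogeneous counterexamples to Wolf's Homogeneity
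Conjecture, arXiv:2611.28771.

\end{thebibliography}

\end{document}
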